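\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title[A Short Proof of the Hole Probability Asymptotics]
{A Short Proof of the Hole Probability Asymptotics for the Gaussian
Entire Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_H(r)$ be the probability that the series
$\sum_{n\ge0}\phi_n z^n/\sqrt{n!}$, with independent standard complex
Gaussian coefficients $\phi_n$, is zero-free in the disk $\{|z|<r\}$.
We give a short and self-contained proof of Nishry's theorem
\[
\log P_H(r)=-\frac{e^2}{4}\,r^4+\Oh(r^2\log r),\qquad r\to\infty.
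\]
It rests on one observation: each Taylor coefficient of a zero-free
function lies in a small disk whose center is determined by the
preceding coefficients. The same proof covers a class of non-Gaussian
coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi_0,\phi_1,\ldots$ be independent random variables with density
$\pi^{-1}e^{-|z|^2}$ on $\bbc$. The Gaussian entire function is
\begin{equation}\label{eq:f}
f(z)=\sum_{n=0}^{\infty}\phi_n\frac{z^n}{\sqrt{n!}}.
\end{equation}
We are concerned with its hole probability, and write
\[
P_H(r)=\pr{f(z)\ne0\text{ for }|z|<r},\qquad p_H(r)=-\log P_H(r).
\]

Sodin and Tsirelson \cite{ST} proved that $p_H(r)$ has order $r^4$, and
asked for the limit of $p_H(r)/r^4$. The answer is the main theorem of
Nishry's paper \cite{N1}, which states that
$p_H(r)=\frac{e^2}{4}r^4+\Oh(r^{18/5})$.\footnote{An early version of
that statement has an extra factor $3$ in the main term; see the
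correction in \cite{N3}.} Nishry went on to treat general Gaussian Taylor
series \cite{N2,N3}, and in \cite{N3} he reduced the remainder to
$\Oh(r^2\log r)$. We give a new proof of the theorem in this stronger form.

\begin{thm}\label{thm:main}
As $r\to\infty$,
\begin{equation}\label{eq:main}
p_H(r)=\frac{e^2}{4}\,r^4+\Oh(r^2\log r).
\end{equation}
\end{thm}

The main term has a simple origin. The $n$-th Taylor coefficient of
$f(rz)$ has standard deviation $\sigma_n=r^n/\sqrt{n!}$, which falls below
$1$ near $n=er^2$. Forcing this coefficient into a disk of radius $R$ costs
a factor $R^2/\sigma_n^2$ or smaller. For the first $er^2$ coefficients,
the product of these factors is
$\exp(-\frac{e^2}{4}r^4+\Oh(r^2\log r))$ whenever $R$ is a fixed power of
$r$, positive or negative. We show that a confinement of this kind is both
sufficient and essentially necessary for a hole.

Sufficiency gives the upper bound for $p_H(r)$. Here the disks are centered
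at the origin, so that the constant term dominates the series. This
construction is due to Sodin and Tsirelson \cite{ST}, and the sharp choice
of scales to Nishry \cite{N1}; we only shorten the estimates.

The lower bound is the difficult half of the earlier proofs. In
\cite{N1,N3} the mean of $\log|f|$ over a circle is replaced by an average
over finitely many points. One then has to control the discretization
error, bound the determinant of the covariance matrix of the sampled values,
and estimate the volume of a region in high dimension. Ghosh and Nishry
\cite{GN} found a second route, followed recently by Du \cite{D} for other
weights. It approximates $f$ by polynomials, uses the joint density of
their zeros, and solves a constrained energy problem; it also describes the
zeros conditioned on the hole.

Our lower bound needs none of these steps. We apply Carath\'eodory's
coefficient inequality to $\log f$. This confines each coefficient of
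$f(rz)$ to a disk of radius $\Oh(r^4)$ whose center depends only on the
earlier coefficients, and independence finishes the proof. The inequality
is classical, and so is the passage to the logarithm, which is the usual
starting point in the Krzy\.z problem on bounded nonvanishing functions
(see \cite{HSZ}). Bounding the probability by a maximal density times a
volume is an idea of \cite{N1}, where it is applied to the values of $f$.
What appears to be new is to apply it to one coefficient at a time, with
the disks supplied by $\log f$.

Since the proof never needs the joint law of values or of zeros, it makes
little use of the Gaussian distribution.

\begin{thm}\label{thm:general}
Let the $\phi_n$ in \eqref{eq:f} be i.i.d.\ with a bounded, continuous and
strictly positive density on $\bbc$, and suppose that
$\Ex\exp(|\phi_0|^\alpha)<\infty$ for some $\alpha>0$. Then
\eqref{eq:main} holds, with an implied constant depending on the law of
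$\phi_0$.
\end{thm}

Some hypothesis is necessary. By \cite[Theorem 2]{N1}, large holes are
impossible if the $\phi_n$ lie in a compact subset of $\bbc\setminus\{0\}$.

\section{Notation and Elementary Estimates}

Throughout, $r\ge2$ and $\bbd=\{|z|<1\}$. We set
\[
\sigma_n=\frac{r^n}{\sqrt{n!}},\qquad c_n=\sigma_n\phi_n,\qquad
F(z)=f(rz)=\sum_{n=0}^\infty c_nz^n,
\]
so that $P_H(r)$ is the probability that $F$ has no zeros in $\bbd$.
We also set
\[
T=er^2,\qquad N=\lfloor T\rfloor,\qquad S(r)=\sum_{n=1}^N\log\sigma_n^2.
\]
A standard complex Gaussian $\phi$ satisfies
$\pr{|\phi|>\lambda}=e^{-\lambda^2}$ and $\Ex|\phi|\le1$, and its density
is at most $1/\pi$. In particular,
\begin{align}
\pr{|\phi|\le\lambda}&\ge\lambda^2/2 &&(0<\lambda\le1),
\label{eq:ball-low}\\
\pr{|\phi-w|\le\lambda}&\le\lambda^2 &&(\lambda>0,\ w\in\bbc).
\label{eq:ball-up}
\end{align}

\begin{lem}\label{lem:sigma}
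We have $\sigma_n\ge1/N$ for $1\le n\le N$, and $\sum_{n>N}\sigma_n\le3$.
Moreover,
\[
S(r)=\frac{e^2}{4}\,r^4+\Oh(r^2\log r).
\]
\end{lem}

\begin{proof}
Stirling's bounds $(n/e)^n\le n!\le en\,(n/e)^n$ give
\begin{equation}\label{eq:stirling}
\frac1{en}\left(\frac Tn\right)^n\le\sigma_n^2
\le\left(\frac Tn\right)^n\le e^{T-n},\qquad n\ge1.
\end{equation}
Hence $\sigma_n^2\ge1/(eN)\ge1/N^2$ for $n\le N$, and
$\sum_{n>N}\sigma_n\le\sum_{k\ge0}e^{-k/2}<3$. Also by \eqref{eq:stirling},
\[
S(r)=\sum_{n=1}^Nn\log\frac Tn+\Oh(N\log N).
\]
On $[0,T]$ the function $x\log(T/x)$ is nonnegative and unimodal, with
maximum $T/e$ and integral $T^2/4$. So the last sum is $T^2/4+\Oh(T)$.
\end{proof}

Theorem \ref{thm:main} thus reduces to the estimate
$p_H(r)=S(r)+\Oh(r^2\log r)$, whose two halves are proved in the next two
sections.

\section{Upper Bound for $p_H(r)$}\label{sec:upper}

Consider the three independent events
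\[
\text{(i)}\ \ |c_0|>7,\qquad
\text{(ii)}\ \ \max_{1\le n\le N}|c_n|\le\frac1N,\qquad
\text{(iii)}\ \ \sum_{n>N}|c_n|\le6.
\]
If all three occur, then $|F(z)|\ge|c_0|-1-6>0$ for $|z|\le1$.

The first event has probability $e^{-49}$. Since $N\sigma_n\ge1$ by
Lemma \ref{lem:sigma}, estimate \eqref{eq:ball-low} shows that the second
has probability at least
\[
\prod_{n=1}^N\frac1{2N^2\sigma_n^2}=(2N^2)^{-N}e^{-S(r)}.
\]
The same lemma gives $\Ex\sum_{n>N}|c_n|\le3$, so the third has probability
at least $1/2$ by Markov's inequality. Multiplying, we obtain
\[
p_H(r)\le S(r)+N\log(2N^2)+50=S(r)+\Oh(r^2\log r).
\]

\section{Lower Bound for $p_H(r)$}\label{sec:lower}

\subsection{Coefficients of a zero-free function}

The following lemma is deterministic.

\begin{lem}\label{lem:key}
There are continuous functions
$w_n\colon(\bbc\setminus\{0\})\times\bbc^{n-1}\to\bbc$, $n\ge1$, with the
following property. If $F(z)=\sum_{n\ge0}c_nz^n$ is analytic and satisfies
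$0<|F|\le M$ in $\bbd$, then
\[
\bigl|c_n-w_n(c_0,\ldots,c_{n-1})\bigr|\le2|c_0|\log\frac M{|c_0|},
\qquad n\ge1.
\]
\end{lem}

\begin{proof}
Since $F$ has no zeros, $F=c_0e^g$ with $g(z)=\sum_{n\ge1}b_nz^n$ analytic
in $\bbd$. Comparing coefficients in $F'=g'F$, we get
\[
c_n=c_0b_n+\frac1n\sum_{k=1}^{n-1}k\,b_k\,c_{n-k}.
\]
By induction, $b_k$ is a universal polynomial in $c_1/c_0,\ldots,c_k/c_0$.
The last term of the display is therefore a universal continuous function
of $c_0,\ldots,c_{n-1}$, which we call $w_n$. Thus $c_n-w_n=c_0b_n$.

It remains to bound $b_n$, which is Carath\'eodory's inequality. The
function $u=\log(M/|F|)=\log(M/|c_0|)-\operatorname{Re}g$ is harmonic and
nonnegative. So for $0<\rho<1$,
\[
|b_n|\rho^n
=\left|\frac1\pi\int_0^{2\pi}u(\rho e^{i\theta})e^{-in\theta}\,d\theta\right|
\le\frac1\pi\int_0^{2\pi}u(\rho e^{i\theta})\,d\theta
=2\log\frac M{|c_0|}.
\]
Now let $\rho\to1$.
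\end{proof}

\subsection{The radius of the disks}

Put $A=2r^2$, and let $E$ be the event that $|\phi_n|\le2^nA$ for all
$n\ge0$. Then
\begin{equation}\label{eq:E}
\pr{E^c}\le\sum_{n\ge0}\exp(-4^nA^2)\le2e^{-4r^4}.
\end{equation}
The inequality $x^n/n!\le e^x$ with $x=16r^2$ gives
$\sigma_n\le4^{-n}e^{8r^2}$. Hence on $E$ we have
\[
|c_0|\le A\qquad\text{and}\qquad
\sup_{\bbd}|F|\le\sum_{n\ge0}|c_n|\le2Ae^{8r^2}=:M.
\]
The function $x\log(M/x)$ increases on $(0,M/e]$, and $A\le M/e$. So if $E$
occurs and $F$ has no zeros in $\bbd$, then Lemma \ref{lem:key} shows that
all the events
\[
D_n=\bigl\{|c_n-w_n(c_0,\ldots,c_{n-1})|\le R\bigr\},\qquad n\ge1,
\]
occur, where
\[
R=2A\log(M/A)=2A(8r^2+\log2)\le36r^4.
\]
(The events $D_n$ are well defined, since $c_0\ne0$ almost surely.)

\subsection{Successive conditioning}

Given $c_0,\ldots,c_{n-1}$, the events $D_1,\ldots,D_{n-1}$ are decided,
while $D_n$ asks the independent variable $c_n=\sigma_n\phi_n$ to lie in a
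fixed disk of radius $R$. By \eqref{eq:ball-up}, the conditional
probability of $D_n$ is at most $R^2/\sigma_n^2$. Therefore
\[
\pr{D_1\cap\cdots\cap D_N}\le\prod_{n=1}^N\frac{R^2}{\sigma_n^2}
=R^{2N}e^{-S(r)},
\]
and together with \eqref{eq:E} this gives
\[
P_H(r)\le R^{2N}e^{-S(r)}+2e^{-4r^4}.
\]
Since $e^2/4<4$, Lemma \ref{lem:sigma} shows that the first term is the
larger one when $r$ is large. Consequently
\[
p_H(r)\ge S(r)-2N\log R-\log2\ge S(r)-\Oh(r^2\log r),
\]
and Theorem \ref{thm:main} is proved.\qed

\section{Proof of Theorem \ref{thm:general}}

In this section $c$ and $C$ are positive constants depending on the law of
$\phi_0$. The assumptions on the density give \eqref{eq:ball-low} and
\eqref{eq:ball-up} with $c\lambda^2$ and $C\lambda^2$ on the right. This
changes our bounds for $p_H(r)$ by $\Oh(N)$. Two other adjustments are
needed.

In Section \ref{sec:upper}, replace the numbers $6$ and $7$ by $6m$ and
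$6m+1$, where $m=\Ex|\phi_0|<\infty$. Then (iii) still has probability at
least $1/2$, and (i) has a positive probability that does not depend on $r$.

In Section \ref{sec:lower}, take $A=(4r^4)^{1/\alpha}$. By Markov's
inequality,
\[
\pr{E^c}\le C\sum_{n\ge0}\exp(-4r^4\,2^{\alpha n})\le Ce^{-4r^4},
\]
which replaces \eqref{eq:E}. The radius $R=2A(8r^2+\log2)$ still satisfies
$\log R=\Oh(\log r)$, and the rest of the argument is unchanged.\qed

\section{Further Questions}

The radii $1/N$ and $R$ in the two halves of the proof differ by a power of
$r$, which accounts for the gap of order $r^2\log r$ between our bounds.
Is it true that $p_H(r)=S(r)+\Oh(r^2)$ in the Gaussian case?

The bounded density in Theorem \ref{thm:general} cannot simply be dropped.
If $\phi_0$ has an atom at the origin, then making $\phi_1,\ldots,\phi_N$
vanish costs only $e^{-\Oh(r^2)}$. It would be interesting to find the hole
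asymptotics for laws that are singular but have no atoms.

\end{document}
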